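# A short proof of the global oscillatory integral formula for the Dirac propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capoferri and Murro showed that the evolution operator of the reduced Dirac equation on a Cauchy-compact globally hyperbolic 4-manifold is, modulo a smooth kernel, a sum of two oscillatory integrals. These are global in space and time, with complex Levi-Civita phases and invariantly defined symbols. We give a short proof that needs neither a construction of pseudodifferential projections nor the calculus of Fourier integral operators. Each step of our algorithm is one unconstrained linear ODE per sign, with an explicit initial value. The proof works in every dimension and does not require simple eigenvalues.

## 1. Introduction

### Previous results

Laptev, Safarov and Vassiliev [LSV, SV] showed that a complex phase lets a single oscillatory integral represent a propagator through caustics. The Levi-Civita phase was introduced for the scalar wave equation in [CLV], and on globally hyperbolic spacetimes in [CDD]. Time-independent systems with simple eigenvalues were treated in [CDV, CV]. The result we reprove is [CM, Theorem 1.1]. We know of two existing routes to such a representation.

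1. Capoferri and Murro insert the oscillatory integrals into the first-order system. The unknown is then multiplied by a singular matrix, so every transport equation comes with an algebraic constraint. The initial values come from a separate theorem [CM, §3.3] on time-dependent pseudodifferential projections (see also [GS]). Its proof solves an overdetermined system of symbol equations and checks solvability conditions at every order.

2. Bär and Strohmaier [BS, §2] square the Dirac operator and show that its evolution is a sum of two Fourier integral operators. Strohmaier [St] gives a version with parameters. Existence of a global representation can then be deduced from the representation theorem of [LSV]. This route uses the Fourier integral solution of the wave equation, the composition theorem and the change of phase function. It does not by itself give a recursion for the symbols.

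### What is new

We square the Dirac operator, as in [Di, BS], but carry out the whole construction directly on symbols.

- The square has scalar principal symbol, so its transport equations have no constraints. Applying the conjugate Dirac operator to any solution gives a solution of the Dirac equation.
- We do not impose the usual Cauchy condition that the wave kernel vanish at $t=s$. We only give its two symbols opposite initial values. The remaining initial condition is then solved, order by order, by dividing by the scalar $-2i|\eta|$.
- Dependence of amplitudes on $x$ is removed by iterating one operator, defined by an exact division formula.

The projections are now a consequence of the theorem. Eigenvalues need not be simple, as they must be for the algorithms of [CV, CM], so mass terms and arbitrary potentials are allowed.

The elementary tools are known, and we include their proofs. Lemma 1 and the idea of amplitude reduction come from [LSV, SV], and Lemma 4 is the usual Taylor reduction of a pseudodifferential amplitude. Direct arguments by integration by parts are familiar in semiclassical analysis [LS, SR, LY]. Lemma 5 follows [CV, Theorem 3.2]. Projection identities are deduced from a frequency splitting in a similar way in [St].

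## 2. Statement

Let $\Sigma$ be a closed $n$-manifold with a smooth family of Riemannian metrics $h_t$, $t\in\mathbb R$. Let $A(t)$ be a smooth family of first-order differential operators on $\mathbb C^N$-valued functions. Assume that the principal symbol $\sigma(t,x,\xi)$ is Hermitian and that $\sigma^2=|\xi|_t^2$. Put

$$D=\partial_t+iA,\qquad D'=\partial_t-iA,\qquad L=DD'=\partial_t^2+A^2-i\dot A .$$

The second-order part of $L$ is the scalar operator $\partial_t^2-h_t^{\alpha\beta}\partial_\alpha\partial_\beta$. The evolution operator $U(t,s)$ is defined by $DU=0$ and $U(s,s)=\mathrm{Id}$.

We identify operators with their kernels. The sign $\equiv$ means equality up to a function that is jointly smooth in all variables, including the times. All estimates are locally uniform in the times. "Degree" means degree of positive homogeneity in $\eta$.

**Rays.** Let $H^\pm(t,x,\xi)=\pm|\xi|_t$. We omit the sign when it is fixed. For $p=(t,s,y,\eta)\in\mathbb R^2\times(T^*\Sigma\setminus0)$, let $(z(p),\zeta(p))$ solve

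$$\dot z=H_\xi,\qquad \dot\zeta=-H_x,\qquad (z,\zeta)|_{t=s}=(y,\eta).$$

The solution exists for all $t$, by compactness and homogeneity. We write $|\eta|=|\eta|_s$. Without arguments, $H$ and $\sigma$ are evaluated at $(t,z,\zeta)$.

A *tube* is a set $\{(x,p):\operatorname{dist}_t(x,z(p))<\varepsilon(t,s)\}$, with $\varepsilon$ positive, continuous and smaller than the injectivity radius of $h_t$. On a tube we write $x=\exp_z v$, using $h_t$. By compactness, every conic open neighbourhood of $\{x=z\}$ contains a tube. For a function $f(x,p)$ put $f^\circ=f|_{x=z}$. Derivatives are taken before this restriction.

**Oscillatory integrals.** For each sign, fix the following smooth scalar functions on a tube.

- A *phase* $\varphi$ of degree 1, such that
$$\varphi^\circ=0,\qquad \varphi_x^\circ=\zeta,\qquad \operatorname{Im}\varphi\ge c|\eta||v|^2\quad(c>0).\tag{1}$$
- A nowhere vanishing *weight* $w$ of degree 0, equal to 1 when $t=s$ and $x=y$.
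- A *cut-off* $\chi$ supported in the tube and vanishing for $|\eta|\le\frac12$. For $|\eta|\ge1$ it has degree 0 and equals 1 on a smaller tube.

An *amplitude of order $m\in\mathbb Z$* is a formal sum $b=\sum_{j\le m}b_j$, where $b_j$ is a smooth $N\times N$ matrix function of degree $j$ on the tube. A *symbol* is an amplitude independent of $x$. We write $O_m$ for any amplitude of order at most $m$. Define

$$I(b)(t,x;s,y)=(2\pi)^{-n}\int_{T_y^*\Sigma}e^{i\varphi}\,\chi\, w\,b\,d\eta ,$$

where $b$ is replaced by any asymptotic sum of the series [Hö, Proposition 18.1.3]. This kernel is integrated against $dy$. The measure $dy\,d\eta$ is invariant.

**Theorem.** *For any such phases, weights and cut-offs there are symbols $a^\pm$ of order 0, given by the coordinate-free algorithm (8)–(9), such that $U^\pm=I^\pm(a^\pm)$ have the following properties.*

**(a)** *$U\equiv U^++U^-$ and $DU^\pm\equiv0$.*

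**(b)** *$U^\pm(t,r)U^\pm(r,s)\equiv U^\pm(t,s)$ and $U^\mp(t,r)U^\pm(r,s)\equiv0$.*

**(c)** *The operators $\Pi^\pm(t)=U^\pm(t,t)$ are classical pseudodifferential operators with principal symbols $\frac12(1\pm\sigma/|\eta|)$. They satisfy $(\Pi^\pm)^2\equiv\Pi^\pm$ and $i\partial_t\Pi^\pm\equiv[A,\Pi^\pm]$.*

**(d)** *The symbols $a^\pm$ are uniquely determined by $U\equiv I^+(a^+)+I^-(a^-)$.*

Section 6 checks that this contains [CM, Theorem 1.1].

Besides asymptotic summation, we use two textbook facts.

**(F1) Symmetric hyperbolic systems** [Ta, Chapter IV]. The Cauchy problem for $D$ is well posed for smooth functions and for distributions, with smooth dependence on the initial time and on parameters. Hence, by Duhamel's formula, a smooth family of distributions $u$ on $\Sigma$ with $Du\equiv0$ satisfies $u(t)\equiv U(t,r)u(r)$.

**(F2) Non-stationary and stationary phase** [Hö, Theorems 7.7.1 and 7.7.5]. Let $\Phi$ be smooth with $\operatorname{Im}\Phi\ge0$, and let $u\in C_c^\infty(\mathbb R^d)$. If $|\Phi'|+\operatorname{Im}\Phi\ge c>0$ on $\operatorname{supp}u$, then $\int e^{i\lambda\Phi}u=O(\lambda^{-\infty})$ as $\lambda\to\infty$, uniformly for bounded families of $\Phi$ and $u$. Suppose instead that $|\Phi'|+\operatorname{Im}\Phi$ vanishes at just one point $x_0$, where $\Phi=0$ and $\det\Phi''\ne0$. Then the integral is $C\lambda^{-d/2}u(x_0)+O(\lambda^{-d/2-1})$ with $C\ne0$, uniformly for bounded families of $u$.

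The stationary case is needed only for (d).

## 3. Four computations

**Lemma 1.** *We have $\varphi_\eta^\circ=0$ and $\varphi_t^\circ=-H$, and the matrix $\varphi_{x\eta}^\circ$ is invertible. The function $q=h_t^{\alpha\beta}\varphi_{x^\alpha}\varphi_{x^\beta}-\varphi_t^2$ satisfies $q^\circ=0$ and $q_x^\circ=0$.*

*Proof.* Work in local coordinates. Euler's identity gives $\zeta\cdot\dot z=H$. By Hamilton's equations,

$$\partial_t(\zeta\cdot z_\eta)=\dot\zeta\cdot z_\eta-\zeta_\eta\cdot\dot z+\partial_\eta(\zeta\cdot\dot z)=-\partial_\eta H+\partial_\eta H=0 .$$

Since $z_\eta=0$ at $t=s$, we get $\zeta\cdot z_\eta=0$. Differentiating again shows that the real matrix $\zeta_{\eta_j}\cdot z_{\eta_k}=-\zeta\cdot z_{\eta_j\eta_k}$ is symmetric.

Now differentiate the two identities in (1) with respect to $\eta$ and $t$:

$$\varphi_\eta^\circ=-\zeta\cdot z_\eta=0,\qquad \varphi_{x\eta}^\circ=\zeta_\eta-\varphi_{xx}^\circ z_\eta,$$

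$$\varphi_t^\circ=-\zeta\cdot\dot z=-H,\qquad \varphi_{xt}^\circ=-H_x-\varphi_{xx}^\circ H_\xi .$$

The second line gives $q^\circ=0$ and $q_x^\circ=2H(H_x+\varphi_{xx}^\circ H_\xi+\varphi_{xt}^\circ)=0$.

Suppose $\varphi_{x\eta}^\circ\nu=0$ with $\nu\in\mathbb C^n$, and put $u=z_\eta\nu$. Then $\bar u\cdot\varphi_{xx}^\circ u=(z_\eta\bar\nu)\cdot(\zeta_\eta\nu)$, which is real by the symmetry above. By (1), $\operatorname{Im}\varphi_{xx}^\circ$ is positive definite, so $u=0$. Thus $z_\eta\nu=\zeta_\eta\nu=0$. The flow is a diffeomorphism, so $\nu=0$. ∎

Changing the cut-off changes $I(b)$ by a smooth function: where two cut-offs differ, either $|\eta|\le1$ or $e^{i\varphi}$ decays exponentially in $|\eta|$. For the same reason, *every term in which $\chi$ is differentiated is smooth*. We may therefore shrink the tube, and we do so until

$$|\varphi_x|\ge c|\eta|,\qquad \mp\operatorname{Re}\varphi_t^\pm\ge c|\eta| .\tag{2}$$

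By (F2), testing the integrand of $I(b)$ in $x$ gives a function that decreases rapidly in $\eta$, with all derivatives. This defines $I(b)$ as a smooth function of $(t,s,y)$ with values in distributions in $x$. It also justifies differentiating under the integral and integrating by parts in $\eta$. If $b$ has order less than $-n-k$, then $I(b)\in C^k$.

### Removing the dependence on $x$

For $f$ on the tube put $f^\sharp=\int_0^1(\partial_vf)(\theta v)\,d\theta$. Then $f=f^\circ+f^\sharp v$ and $(f^\sharp)^\circ=f_x^\circ$. By Lemma 1, $\varphi_\eta=Mv$, where $M=(\varphi_\eta)^\sharp$ is invertible once the tube is thin enough. Thus every amplitude satisfies

$$b=b^\circ+(Qb)\cdot\varphi_\eta,\qquad Qb:=b^\sharp M^{-1}.\tag{3}$$

Taking the $\eta$-derivative at fixed $x$, define

$$Rb=i\,w^{-1}\partial_\eta\cdot(w\,Qb),\qquad Sb=\sum_{k\ge0}(R^kb)^\circ .$$

The operator $R$ lowers degrees by one, so $Sb$ is a well-defined symbol. No coordinates are involved: $Qb$ is a matrix-valued vector field on the vector space $T_y^*\Sigma$, and $\partial_\eta\cdot$ is the divergence.

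For a differential operator $P$ in $(t,x)$ and a symbol $a$, put

$$[P]a=S\bigl(w^{-1}e^{-i\varphi}P(e^{i\varphi}wa)\bigr).$$

**Lemma 2.** *$I(b)\equiv I(Sb)$ and $P\,I(a)\equiv I([P]a)$.*

*Proof.* Insert (3) into $I(b)$, write $\varphi_\eta e^{i\varphi}=-i\partial_\eta e^{i\varphi}$, and integrate by parts. This gives $I(b)\equiv I(b^\circ)+I(Rb)$. If $b$ has order $m$, iterating gives $I(b)-I(Sb)\equiv I(O_{m-k})$ for every $k$, so the difference is smooth. The second claim follows by differentiating under the integral. ∎

**Lemma 3.** *There is a symbol $K$ of degree 1 such that every symbol $a$ of degree $m$ satisfies*

$$[D']a=-i(H+\sigma)a+O_m,\qquad [L]a=-2iH\dot a+Ka+O_m .\tag{4}$$

*Proof.* Before applying $S$, the two amplitudes are

$$i\bigl(\varphi_t-\sigma(t,x,\varphi_x)\bigr)a+O_m\qquad\text{and}\qquad qa+(2i\varphi_t\dot a+Ba)+O_m .$$

Here $q$ has degree 2, and $B$ is a matrix function of degree 1 independent of $a$. The first formula follows from $\varphi_t^\circ=-H$.

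For the second, Lemma 1 gives $q^\circ=0$ and $(Qq)^\circ=0$. Since $a$ is independent of $x$, we have $Q(qa)=(Qq)a$. Hence

$$(R(qa))^\circ=(Rq)^\circ a+i(Qq)^\circ\cdot\partial_\eta a=(Rq)^\circ a .$$

So (4) holds with $K=(B+Rq)^\circ$. ∎

Taking $a=1$ shows that $K$ is the component of degree 1 of $[L]1$.

### Equal times

At $t=s$ we have $z=y$, so $v\in T_y\Sigma$ does not depend on $\eta$ or on the sign. By (1),

$$\varphi=\eta\cdot v+\kappa,\qquad \kappa=O(|\eta||v|^2),\qquad \operatorname{Im}\kappa\ge c|\eta||v|^2 .$$

For a symbol $\gamma(s,y,\eta)$, let $J(\gamma)$ be the kernel $(2\pi)^{-n}\int e^{i\eta\cdot v}\gamma\,d\eta$, cut off to small $v$. This is a classical pseudodifferential operator, and $J(1)\equiv\mathrm{Id}$ by Fourier inversion. Put

$$Ta=\sum_\alpha\frac1{\alpha!}(i\partial_\eta)^\alpha\partial_v^\alpha\bigl(e^{i\kappa}wa\bigr)\Big|_{t=s,\ v=0}.\tag{5}$$

The operator in (5) is $\exp(i\partial_\eta\cdot\partial_v)$, which is coordinate-free.

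**Lemma 4.** *If $a$ is a symbol of order $m$, then $Ta=a_m|_{t=s}+O_{m-1}$ is a symbol, and $I(a)|_{t=s}\equiv J(Ta)$.*

*Proof.* Since $\kappa$ has degree 1 and vanishes to second order at $v=0$, for $|\eta|\ge1$ we have

$$\partial_\eta^\alpha\partial_v^\beta\kappa=O\bigl(|\eta|^{-|\alpha|+|\beta|/2}(1+|\eta||v|^2)\bigr).$$

The bound $|e^{i\kappa}|\le e^{-c|\eta||v|^2}$ absorbs every power of $1+|\eta||v|^2$. So $F=e^{i\kappa}\chi wa|_{t=s}$ satisfies

$$\partial_\eta^\alpha\partial_v^\beta F=O\bigl(|\eta|^{m-|\alpha|+|\beta|/2}\bigr),\tag{6}$$

as do its derivatives in $(s,y)$. The term with index $\alpha$ in (5) has components of integer degree, and by (6) its order is at most $m-|\alpha|/2$. This proves the first claim.

By Taylor's formula,

$$F=\sum_{|\alpha|<k}\frac{v^\alpha}{\alpha!}\,\partial_v^\alpha F|_{v=0}+\sum_{|\alpha|=k}v^\alpha F_\alpha ,$$

where $F_\alpha$ is a weighted integral of $\partial_v^\alpha F$ over the segment $[0,v]$. In $\int e^{i\eta\cdot v}F\,d\eta$, integration by parts replaces $v^\alpha$ by $(i\partial_\eta)^\alpha$. The first sum gives the terms of (5) with $|\alpha|<k$. By (6), the second gives an integrand of size $O(|\eta|^{m-k/2})$, and each derivative of this integrand costs at most one factor $|\eta|$. Its integral is therefore $C^j$ when $m-k/2+j<-n$. Let $k\to\infty$. ∎

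## 4. The algorithm and the proof of (a)

We construct symbols $b^\pm$ of order $-1$ such that

$$[L]^\pm b^\pm=0,\qquad C(b^+,b^-):=T^+[D']^+b^++T^-[D']^-b^-=1 .\tag{7}$$

Suppose that two symbols of degree $m$ have opposite initial values, $b_m^\pm|_{t=s}=\pm\gamma$. By Lemmas 3 and 4,

$$C(b_m^+,b_m^-)=-i(|\eta|+\sigma)\gamma+i(-|\eta|+\sigma)\gamma+O_m=-2i|\eta|\,\gamma+O_m .$$

The matrix $\sigma$ has cancelled, which is why no projections are needed.

**The recursion.** Let $k\ge0$. Suppose the partial sums $b^\pm_{(k)}=b^\pm_{-1}+\dots+b^\pm_{-k}$ have been chosen so that the errors

$$f^\pm=[L]^\pm b^\pm_{(k)},\qquad d=1-C\bigl(b^+_{(k)},b^-_{(k)}\bigr)$$

have order at most $-k$. For $k=0$ this holds with empty sums. Define the next terms by

$$\boxed{\;2iH^\pm\,\partial_tb^\pm_{-k-1}=K^\pm b^\pm_{-k-1}+f^\pm_{-k},\qquad b^\pm_{-k-1}\big|_{t=s}=\pm\frac{i}{2|\eta|}\,d_{-k}.\;}\tag{8}$$

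Since $H^\pm$ is a nonzero scalar, this linear ODE has a unique solution for all $t$. The solution is smooth in $p$, and by uniqueness it has degree $-k-1$. By (4) and the cancellation above,

$$[L]^\pm b^\pm_{-k-1}=-f^\pm_{-k}+O_{-k-1},\qquad C\bigl(b^+_{-k-1},b^-_{-k-1}\bigr)=d_{-k}+O_{-k-1}.$$

So the new errors have order at most $-k-1$. By induction, $b^\pm=\sum_{k\ge1}b^\pm_{-k}$ solve (7). Finally set

$$\boxed{\;a^\pm=[D']^\pm b^\pm.\;}\tag{9}$$

These symbols have order 0. Each homogeneous component is obtained in finitely many steps, and no step involves coordinates or the cut-off.

**Proof of (a).** By Lemma 2 and (7),

$$DU^\pm\equiv DD'I^\pm(b^\pm)\equiv I^\pm\bigl([L]^\pm b^\pm\bigr)\equiv0 .$$

By Lemma 4 and (7), the sum $W=U^++U^-$ satisfies

$$W(s,s)\equiv J(T^+a^++T^-a^-)=J(1)\equiv\mathrm{Id}.$$

Then (F1) gives $W(t,s)\equiv U(t,s)W(s,s)\equiv U(t,s)$. ∎

This completes the representation and the algorithm.

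## 5. Composition laws and uniqueness

Call a kernel *regular* if it is a smooth function of its other variables with values in distributions in its first spatial variable. The kernels $\mathrm{Id}$ and $I(b)$ are regular, and so is $U$ by (a). Regular kernels can be composed, by pairing in the middle variable. The result is smooth if the left factor is smooth.

**Lemma 5.** *Let $b^\pm$ be any amplitudes, and let $G^\pm$ be regular kernels independent of $t$. If*

$$I^+(b^+)(t,r)\,G^++I^-(b^-)(t,r)\,G^-\equiv0,$$

*then each of the two terms is smooth.*

*Proof.* Let $\psi\in C_c^\infty(\mathbb R)$. For $\pm\tau\ge0$, (2) gives $|\varphi_t^\pm-\tau|\ge c|\eta|+|\tau|$. Apply (F2) in the variable $t$, with large parameter $|\eta|+|\tau|$. It shows that

$$\int e^{-it\tau}\psi(t)\,I^\pm(b^\pm)\,dt$$

is smooth in the remaining variables and decreases rapidly, with all derivatives, on the half-line $\pm\tau\ge0$. This persists after composition with $G^\pm$.

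Each term equals minus the other plus a smooth function, so each has the same decay on the opposite half-line too. Fourier inversion shows that each is smooth. ∎

**Proof of (b).** By (a) and (F1),

$$\bigl(U^+(t,r)+U^-(t,r)\bigr)U^+(r,s)\equiv U(t,r)U^+(r,s)\equiv U^+(t,s).$$

Hence

$$U^-(t,r)U^+(r,s)\equiv U^+(t,s)-U^+(t,r)U^+(r,s).$$

Multiply by $\psi(t)$ and take the Fourier transform in $t$. By the proof of Lemma 5, the left side decreases rapidly for $\tau\le0$, and the right side does so for $\tau\ge0$. So both sides are smooth. The same argument works with the signs exchanged. ∎

**Proof of (c).** Lemma 4 gives $\Pi^\pm\equiv J(T^\pm a^\pm)$. By (4), (8) and (9), the principal symbol is

$$a_0^\pm\big|_{t=s}=-i(\pm|\eta|+\sigma)\,\frac{\pm i}{2|\eta|}=\frac12\Bigl(1\pm\frac{\sigma}{|\eta|}\Bigr).$$

Idempotence is (b) with $t=r=s$. Parts (a) and (b) also give $\Pi^\pm(t)U(t,s)\equiv U^\pm(t,s)$. Applying $D$ and then setting $s=t$ yields $\partial_t\Pi^\pm+i[A,\Pi^\pm]\equiv0$. ∎

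**Proof of (d).** Subtract two representations and apply Lemma 5 with $G^\pm=\mathrm{Id}$. It remains to show that a symbol $b$ with $I(b)\equiv0$ is zero.

Suppose that its top component $b_m$ is nonzero at $p_0=(t,s,y,\eta_0)$. Freeze $t,s,y$, take coordinates $x$ centred at $z(p_0)$, and let $\psi(x)$ be a bump function equal to 1 near 0. Since $I(b)$ is smooth,

$$\int I(b)\,\psi(x)\,e^{-i\lambda x\cdot\zeta(p_0)-\lambda|x|^2}\,dx=O(\lambda^{-\infty}).$$

After the substitution $\eta=\lambda\theta$, the left side becomes

$$\Bigl(\frac\lambda{2\pi}\Bigr)^n\iint e^{i\lambda\Phi}\,\psi(x)\,(\chi wb)(x,\lambda\theta)\,dx\,d\theta,\qquad \Phi=\varphi(x,\theta)-x\cdot\zeta(p_0)+i|x|^2 .$$

For very small or very large $|\theta|$ we have $|\Phi_x|\ge c(1+|\theta|)$, so these regions contribute $O(\lambda^{-\infty})$.

In the remaining compact region, $\operatorname{Im}\Phi=0$ forces $x=0=z$. Then $\Phi_x=0$ forces $\zeta=\zeta(p_0)$, and hence $\theta=\eta_0$, because the flow is injective. At $(0,\eta_0)$ we have $\Phi=0$ and $\Phi'=0$.

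The Hessian there is invertible. Indeed, suppose $\Phi''X=0$ with $X=(u,\nu)\in\mathbb C^{2n}$. Since $\operatorname{Im}\Phi\ge|x|^2$,

$$0=\operatorname{Im}(\bar X\cdot\Phi''X)\ge2|u|^2 .$$

So $u=0$. Then $\varphi_{x\eta}^\circ\nu=0$, and $\nu=0$ by Lemma 1.

By (F2), the left side equals $C\lambda^mb_m(p_0)+O(\lambda^{m-1})$ with $C\ne0$. This contradicts its rapid decay. ∎

## 6. The theorem of Capoferri and Murro

It remains to check that the objects of [CM] satisfy the hypotheses of Section 2.

**The operator.** Write the spacetime metric as $\beta^2g$ with $g=-dt^2+h_t$. The reduced Dirac operator of [CM, §3.1] is

$$-i\partial_t+A(t),\qquad A=\operatorname{diag}\bigl(\overline{\mathsf D}_t,-\overline{\mathsf D}_t\bigr),$$

with $n=3$ and $N=4$. Here $\overline{\mathsf D}_t$ is the Riemannian Dirac operator of $h_t$, conjugated by a positive function times a unitary bundle map. Its principal symbol is therefore Hermitian, with square $|\xi|_t^2$.

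**The flow.** Put $Z=(t,z)$ and $\Xi=-H\,dt+\zeta$. The geodesic Hamiltonian of $g$ is $\frac12(H-\tau)(H+\tau)$. On the cone $\tau=-H$, its Hamilton field is a nonzero multiple of that of $\tau+H$. So $Z$ traces a null geodesic, and $\Xi$ is a parallel covector tangent to it, future pointing for $+$ and past pointing for $-$. These are the Levi-Civita flows. Our signs are those for which the identity $\varphi^+(\eta)=-\overline{\varphi^-(-\eta)}$ stated in [CM, §3.4] holds.

**The phase.** Let $V=\exp_Z^{-1}(t,x)$, using the spacetime exponential map. The world function is $\frac12g(V,V)$, and its gradient in $Z$ is $-V$. The Levi-Civita phase is therefore

$$\varphi=\Xi(V)+\tfrac i2|\eta|\,g(V,V).$$

Since $V=v+O(|v|^2)$, it satisfies (1) on a thin tube. This remains true if the world function and the norm are taken from $\beta^2g$. The spatial form $\zeta\cdot v+\frac i2|\eta||v|^2$, also used in [CM], satisfies (1) as well.

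In [CM] the phase is continued beyond the tube with $\operatorname{Im}\varphi\ge0$, and at every point off the ray $\operatorname{Im}\varphi>0$ or $\varphi_\eta\ne0$. By non-stationary phase in $\eta$, the region outside a thin tube contributes a smooth kernel.

**The weight.** The product $w^\pm\rho(y)$ in [CM] is

$$w=\Bigl[\bigl(\rho_s(y)\,\rho_t(x)^{-1}\det\varphi_{x\eta}\bigr)^2\Bigr]^{1/4},\qquad \rho_t=\sqrt{\det h_t}.$$

The expression in square brackets is a scalar of degree 0, and by Lemma 1 it has no zeros on a thin tube. It equals 1 on $\{t=s,\ x=y\}$. The tube deformation retracts onto this set: first shrink $v$ to 0, then move $t$ to $s$. So there is a unique smooth fourth root equal to 1 there, and it is a weight in our sense.

Thus part (a), with the algorithm (8)–(9), proves [CM, Theorem 1.1]. Parts (a) and (b) give all the conditions imposed on the positive and negative propagators in [CM, §3.2]. Part (c) gives the properties that characterise their projections, and part (d) shows that our symbols are theirs.

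**Remark.** The proof also applies on a nontrivial Hermitian bundle $E\to\Sigma$. Take amplitudes with values in $\operatorname{End}E_y$. Multiply $w$ by the parallel transport of a fixed connection, from $y$ along the ray to $z$ and then radially to $x$. In Lemma 4, identify $E_x$ with $E_y$ by radial transport. The only change is that $\sigma$ in (4) is conjugated by $w^\circ$, which is the identity at $t=s$.
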